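\documentclass[reqno,12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}

\begin{document}

\title[A short proof of tail bounds for zeros]{A short proof of the tail bound for counts of zeta zeros, and of its application to ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann hypothesis and choose $t$ uniformly from $[T,2T]$. Rodgers proved that a count of the zeta zeros within $O(1/\log T)$ of height $t$ exceeds $x$ with probability $O(e^{-Cx\log x})$. We give a short proof which needs no explicit formula, no band-limited majorant and no moment theorem for sums over primes. It rests on Harnack's inequality for $\xi'/\xi$ and the identity $\sum_{d\mid n}\Lambda(d)=\log n$.

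The proof bounds the modulus of $\xi'/\xi$, not only its real part. It therefore also yields Rodgers' tail bound for $\zeta'/\zeta$, his moment bound for ratios of the zeta function, and his theorem that the GUE Conjecture implies the Local Ratios Conjecture, the last for all complex shifts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Our main purpose is to give a simple proof of a theorem of Rodgers \cite{Ro} on how often zeros of the Riemann zeta function crowd together. Assume the Riemann hypothesis (RH), and write the non-trivial zeros as $1/2+i\gamma$, repeated according to multiplicity. Let $T\geq 2$, and let $t$ be uniformly distributed on $[T,2T]$, with probability $\PP$ and expectation $\EE$.

\begin{theorem}[Tail bound for zeros]
\label{zeros}
Assume RH, and let $Q(u):=1/(1+u^2)$. There is an absolute constant $C>0$ such that, uniformly for $x\geq 2$ and $T\geq 2$,
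$$
\PP\Big(\sum_\gamma Q\Big(\frac{\log T}{2\pi}(\gamma-t)\Big)\geq x\Big)\ll e^{-Cx\log x}.
$$
\end{theorem}

Since $Q\geq 1/2$ on $[-1,1]$, a bound of the same shape follows for $N(t+1/\log T)-N(t)$, where $N(t)$ counts the ordinates in $(0,t)$.

Two further results of \cite{Ro} come out of the same argument.

\begin{theorem}[Tail bound for $\zeta'/\zeta$]
\label{logder}
Assume RH, and let $\alpha>0$. There is a constant $C_\alpha>0$ such that, uniformly for $x\geq 2$ and $T\geq 2$,
$$
\PP\Big(\frac{1}{\log T}\Big|\frac{\zeta'}{\zeta}\Big(\frac12+\frac{\alpha}{\log T}+it\Big)\Big|\geq x\Big)\ll_\alpha e^{-C_\alpha x\log x}.
$$
\end{theorem}

\begin{theorem}[Moments of ratios]
\label{ratios}
Assume RH. Let $m\geq 0$ and $\alpha,\beta\in\CC$, with $\Re\beta\neq 0$. Then for $T\geq T_0(\alpha,\beta)$,
$$
\EE\,\Bigg|\frac{\zeta\big(\frac12+\frac{\alpha}{\log T}+it\big)}{\zeta\big(\frac12+\frac{\beta}{\log T}+it\big)}\Bigg|^m\ll_{\alpha,\beta,m}1.
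$$
\end{theorem}

\textbf{Remark:} In \cite{Ro} this is stated for $T\geq 2$. For complex shifts some restriction is needed, because for small $T$ the numerator can meet the pole of $\zeta$, or the denominator a trivial zero. Whenever this does not happen, and in particular for real shifts, the range $2\leq T\leq T_0$ follows by continuity.

\subsection{}
The remaining application concerns the following conjecture. Put
$$
W_n(u):=\det_{n\times n}\Big(\frac{\sin\pi(u_i-u_j)}{\pi(u_i-u_j)}\Big).
$$

\begin{conj}[GUE Conjecture]
RH holds, and for each $n\geq1$ and each continuous $f:\RR^n\to\RR$ with $f(u)\ll Q(u_1)\cdots Q(u_n)$,
$$
\lim_{T\to\infty}\EE\sum_{\substack{\gamma_1,\dots,\gamma_n\\ \mathrm{distinct}}}f\Big(\tfrac{\log T}{2\pi}(\gamma_1-t),\dots,\tfrac{\log T}{2\pi}(\gamma_n-t)\Big)=\int_{\RR^n}f(u)W_n(u)\,du.
$$
\end{conj}

Here `distinct' refers to positions in the list of zeros. For $\alpha,\beta\in\CC^m$ with all $\Re\beta_j\neq0$, define
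$$
\Delta(\alpha;\beta):=\frac{\det\Big(\frac{E(\alpha_i,\beta_j)}{\alpha_i-\beta_j}\Big)}{\det\Big(\frac{1}{\alpha_i-\beta_j}\Big)},
\qquad
E(\alpha_i,\beta_j):=\begin{cases}1&\Re\beta_j>0,\\ e^{\beta_j-\alpha_i}&\Re\beta_j<0,\end{cases}
$$
extended by continuity to points where some of the shifts coincide.

\begin{theorem}[Averages of ratios]
\label{gue}
On the GUE Conjecture, for all such $\alpha$ and $\beta$,
$$
\lim_{T\to\infty}\EE\prod_{j=1}^m\frac{\zeta\big(\frac12+\frac{\alpha_j}{\log T}+it\big)}{\zeta\big(\frac12+\frac{\beta_j}{\log T}+it\big)}=\Delta(\alpha;\beta).
$$
\end{theorem}

In \cite{Ro} this is proved for real shifts, with a sketch for complex ones. That paper also proves tail bounds for the unitary group, which we neither use nor reprove.

\subsection{}
Theorem \ref{zeros} was preceded by moment estimates of Fujii \cite{Fu} and by large deviation estimates of Soundararajan \cite{So2}. Rodgers majorizes $Q$ by a band-limited function and applies the Guinand--Weil explicit formula. He splits the resulting sum according to prime powers, applies the moment lemma \cite[Lemma 3]{So} to each piece, and covers large $x$ with the bound $N(t+1)-N(t)\ll\log t$. He notes that Selberg's formula \cite{Se} could replace the first two steps. For Theorems \ref{logder} and \ref{ratios} he proves a second tail bound, for a conditionally convergent sum over zeros, with a new set of lemmas.

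We keep the outline of \cite{So,Ro}, in which Markov's inequality is applied to a moment of order about $k$ of a Dirichlet polynomial of length $T^{1/k}$. Other ideas below are also borrowed. Stepping off the critical line, so that an error term can be absorbed into $\xi'/\xi$, is Selberg's device (see \cite[\S14.21]{Ti}). Producing a Dirichlet polynomial by convolution goes back to Selberg and Tsang \cite{Ts}; see Heap \cite[\S2]{He} for a version involving $\zeta'/\zeta$. Sodin \cite{Sod}, building on Aizenman and Warzel \cite{AW}, treats the rescaled $\xi'/\xi$ as a random Herglotz function and normalizes it at a point far from the line, as we do in Section \ref{average}. In \cite{Sod,NN} this leads to convergence in law of ratios on the GUE Conjecture.

\subsection{}
The simplification comes from two observations. First, on RH the function $\xi'/\xi$ has positive real part to the right of the critical line. At distance $b$ from the line it therefore changes by a small proportion over distances much less than $b$, and so it is close to its own local average. Any smooth kernel will do for this, positive or not. For a band-limited kernel the average is read off from the Dirichlet series of $\zeta'/\zeta$ by analytic continuation, without leaving the zero-free half-plane. Second, the trivial bound $\Lambda^{*k}(n)\leq(\log n)^k$ already gives the moment estimate needed, so that primes and prime powers never have to be separated.

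Theorems \ref{zeros} and \ref{logder} are proved together in Section \ref{tail}. Besides RH, the only inputs are the Hadamard product, Stirling's formula, and the Dirichlet series of $\zeta'/\zeta$ with its simple pole at $1$. The later sections contain the applications.

\textbf{Notation:} We write $L:=\log T$. Constants implied by $\ll$ and $O(\cdot)$ are absolute unless a dependence is indicated, and $\Lambda^{*k}$ is the $k$-fold Dirichlet convolution of the von Mangoldt function. \emph{RH is in force from here on.}

\section{Counts of zeros: a proof of Theorems \ref{zeros} and \ref{logder}}
\label{tail}

\subsection{}
Recall the Hadamard product \cite[Ch.~12]{Da}
$$
\xi(s):=(s-1)\pi^{-s/2}\Gamma(1+s/2)\zeta(s)=\xi(0)\prod_\gamma\Big(1-\frac{s}{1/2+i\gamma}\Big),
$$
in which $\gamma$ is paired with $-\gamma$. We rescale it around height $t$, setting
$$
s_z:=\tfrac12+it+z/L,\qquad \Xi(z):=\xi(s_z),\qquad F:=\Xi'/\Xi.
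$$
The zeros $z_\gamma:=iL(\gamma-t)$ of $\Xi$ are purely imaginary, and
\begin{equation}
\label{partial}
F(z)=\sum_\gamma\frac{1}{z-z_\gamma},\qquad \Re F(z)=\sum_\gamma\frac{\Re z}{|z-z_\gamma|^2}.
\end{equation}
In particular, the sum in Theorem \ref{zeros} is exactly $2\pi\Re F(2\pi)$.

On the other hand, the definition of $\xi$ gives $\xi'/\xi=g+h$, where
$$
g(s):=\frac12\frac{\Gamma'}{\Gamma}\Big(1+\frac s2\Big)-\frac{\log\pi}{2},\qquad h(s):=\frac{\zeta'}{\zeta}(s)+\frac1{s-1}.
$$
The function $h$ is holomorphic for $\Re s>1/2$. By Stirling's formula, $g(s)=\frac12\log(1+|s|)+O(1)$ for $\Re s\geq0$. Since $|s_z|=t+O(1+|z|/L)$, we have for $\Re s_z\geq0$
\begin{equation}
\label{stirling}
LF(z)=g(s_z)+h(s_z),\qquad g(s_z)=L/2+O(1+|z|/L).
\end{equation}

Everything will follow from one statement about $F$.

\begin{theorem}
\label{kappa}
For each $T\geq2$ there is a random positive integer $\kappa=\kappa(t)$ such that
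$$
\PP(\kappa>k)\ll k^{-k}\qquad(k=1,2,\dots),
$$
and such that $\max_{z\in S}|F(z)|\ll_S\kappa$ for every compact set $S\subset\{\Re z>0\}$.
\end{theorem}

\subsection{}
Fix once and for all a smooth function $\phi:\RR\to[0,1]$, supported in $[-1,1]$, with $\phi(0)=1$. For an integer $k\geq1$ and a real $b>0$, put
$$
D_{k,b}:=\frac1L\sum_{n\leq T^{1/k}}\phi\Big(\frac{k\log n}{L}\Big)\frac{\Lambda(n)}{n^{s_b}}.
$$
We need three lemmas. The first is a form of Harnack's inequality.

\begin{lem}
\label{harnack}
For $b>0$ and $\Re z>0$,
$$
|F(z)-F(b)|\leq\frac{|z-b|}{b}\Big(1+\frac{|z-b|}{\Re z}\Big)|F(b)|.
$$
\end{lem}

\begin{lem}
\label{approx}
There is an absolute constant $B_1\geq1$ such that, for $b\geq B_1k$,
$$
|F(b)-\tfrac12|\leq2|D_{k,b}|+O(k/b+b/L^2).
$$
\end{lem}

\begin{lem}
\label{moment}
There is an absolute constant $B_2$ such that, for all $k$ and $b$,
$$
\EE|D_{k,b}|^{2k}\ll(B_2/b)^k.
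$$
\end{lem}

We deduce the theorems first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{kappa}]
Let $B:=\max(B_1,B_2)$, and let $\kappa$ be the least $k\geq1$ with $|D_{k,Bk}|\leq1$. If $k\geq2L$ then $T^{1/k}<2$ and $D_{k,Bk}=0$, so $\kappa$ exists and $\kappa\ll L$. By Markov's inequality and Lemma \ref{moment},
$$
\PP(\kappa>k)\leq\PP(|D_{k,Bk}|>1)\ll k^{-k}.
$$
Take $b=B\kappa$. Lemma \ref{approx} gives $F(b)\ll1$. For $z\in S$ we have $|z-b|\ll_S b$, so Lemma \ref{harnack} gives $F(z)\ll_S b\ll\kappa$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{zeros} and \ref{logder}]
The quantities to be bounded are $2\pi\Re F(2\pi)$ and, by \eqref{stirling}, $|F(\alpha)|+O_\alpha(1)$. Each is at most $A\kappa$, for a constant $A\geq1$ that is absolute in the first case and depends on $\alpha$ in the second. For $x\geq4A^2$ let $k:=\lceil x/A\rceil-1$, so that $k\geq x/(2A)\geq\sqrt x$. Then
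$$
\PP(A\kappa\geq x)=\PP(\kappa>k)\ll k^{-k}\leq e^{-(x\log x)/(4A)}.
$$
For $2\leq x<4A^2$ the claim is trivial.
\end{proof}

\subsection{}
It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{harnack}]
Since $|z-z_\gamma|\geq\Re z$, the triangle inequality gives $|b-z_\gamma|\leq|z-z_\gamma|(1+|z-b|/\Re z)$. Hence
$$
|F(z)-F(b)|\leq\sum_\gamma\frac{|z-b|}{|z-z_\gamma|\,|b-z_\gamma|}\leq|z-b|\Big(1+\frac{|z-b|}{\Re z}\Big)\sum_\gamma\frac1{|b-z_\gamma|^2},
$$
and by \eqref{partial} the last sum is $\Re F(b)/b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $K$ be the Schwartz function for which $\int K(v)e^{-iuv}\,dv=\phi(u)$, so that $\int K=1$. For $b\geq k$, consider the average
$$
M:=\int_\RR F(b+ikv)K(v)\,dv.
$$
By Lemma \ref{harnack}, with $c:=\int(|v|+v^2)|K(v)|\,dv$,
\begin{equation}
\label{close}
|F(b)-M|\leq c\,\frac kb\,|F(b)|.
\end{equation}

To evaluate $M$, put $\eta:=k/L$. For $\Re s>1$ we have $h(s)=\int_0^\infty e^{(1-s)u}\,du-\sum\Lambda(n)n^{-s}$, with absolute convergence, and therefore
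\begin{equation}
\label{conv}
\int_\RR h(s+i\eta v)K(v)\,dv=\int_0^{1/\eta}e^{(1-s)u}\phi(\eta u)\,du-\sum_{n\leq T^{1/k}}\phi(\eta\log n)\frac{\Lambda(n)}{n^s}.
\end{equation}
The right side is entire. The left side is holomorphic for $\Re s>1/2$, because Lemma \ref{harnack} and \eqref{stirling} show that $h$ grows at most quadratically in each half-plane $\Re s\geq1/2+\epsilon$. So \eqref{conv} holds at $s=s_b$. There $|e^{(1-s)u}|\leq T^{1/2}$ for $0\leq u\leq1/\eta$, and $|1-s|\geq T$. One integration by parts thus shows that the integral on the right is $O(T^{-1/2})$. Adding the contribution of $g$ from \eqref{stirling}, we get
$$
M=\tfrac12-D_{k,b}+O(1/L+b/L^2).
$$
As $1/L\leq k/b+b/L^2$, this and \eqref{close} give
$$
|F(b)-\tfrac12|\leq|D_{k,b}|+c\,\frac kb\,|F(b)-\tfrac12|+O(k/b+b/L^2).
$$
The lemma follows with $B_1:=\max(1,2c)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moment}]
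We use the familiar mean value bound
\begin{equation}
\label{mv}
\EE\Big|\sum_{n\leq T}a_nn^{-it}\Big|^2\ll\sum_{n\leq T}|a_n|^2.
\end{equation}
(To see this, integrate over $\RR$ against $\big(\frac{\sin(t/2T)}{t/2T}\big)^2$, which exceeds $1/2$ on $[T,2T]$. Its Fourier transform is $2\pi T(1-T|u|)_+$, and this vanishes at $u=\log(n/n')$ for distinct $n,n'\leq T$.)

Now $D_{k,b}^k=L^{-k}\sum_{n\leq T}r(n)n^{-s_b}$, where for $n\leq T$
$$
0\leq r(n)\leq\Lambda^{*k}(n)\leq\Big(\sum_{d\mid n}\Lambda(d)\Big)^k=(\log n)^k\leq L^k.
$$
Thus $r(n)^2\leq L^k\Lambda^{*k}(n)$, and \eqref{mv} gives
$$
\EE|D_{k,b}|^{2k}\ll\frac1{L^k}\sum_{n\geq1}\frac{\Lambda^{*k}(n)}{n^{1+2b/L}}=\Big(-\frac1L\frac{\zeta'}{\zeta}\Big(1+\frac{2b}L\Big)\Big)^k\leq\Big(\frac{B_2}{b}\Big)^k,
$$
since $-\frac{\zeta'}{\zeta}(1+\delta)\ll1/\delta$ for all $\delta>0$.
\end{proof}

\section{Bounds for ratios}

By Theorem \ref{kappa}, for every $\lambda\geq0$ and uniformly in $T$,
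\begin{equation}
\label{expmom}
\EE\,e^{\lambda\kappa}\ll e^\lambda+\sum_{k\geq1}e^{\lambda(k+1)}k^{-k}\ll_\lambda1.
\end{equation}

\begin{prop}
\label{xiratio}
For each $m\geq0$, the moment $\EE|\Xi(\alpha)/\Xi(\beta)|^m$ is bounded uniformly for $T\geq2$, and locally uniformly for $\alpha,\beta\in\CC$ with $\Re\beta\neq0$.
\end{prop}

\begin{proof}
The Hadamard product shows that $|\Xi(x+iy)|$ is an even function of $x$ which increases with $|x|$. Put $\alpha':=1+|\Re\alpha|+i\Im\alpha$ and $\beta':=|\Re\beta|+i\Im\beta$. Then by Theorem \ref{kappa},
$$
\Big|\frac{\Xi(\alpha)}{\Xi(\beta)}\Big|\leq\Big|\frac{\Xi(\alpha')}{\Xi(\beta')}\Big|=\exp\Big(\Re\int_{\beta'}^{\alpha'}F(z)\,dz\Big)\leq e^{A\kappa},
$$
with $A$ locally bounded in $\alpha$ and $\beta$. Now apply \eqref{expmom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratios}]
The logarithmic derivative of $\xi/\zeta$ is $g(s)+1/(s-1)$. For $T\geq T_0(\alpha,\beta)$, this is $L/2+O_{\alpha,\beta}(1)$ on the segment from $s_\beta$ to $s_\alpha$, by \eqref{stirling}. Hence
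\begin{equation}
\label{convert}
\frac{\zeta(s_\alpha)}{\zeta(s_\beta)}=\frac{\Xi(\alpha)}{\Xi(\beta)}\exp\Big(\frac{\beta-\alpha}{2}+O_{\alpha,\beta}\Big(\frac1L\Big)\Big),
\end{equation}
and the theorem follows from Proposition \ref{xiratio}.
\end{proof}

\section{An input from random matrix theory}

As in \cite{Ro}, the limit in Theorem \ref{gue} is identified by means of a formula of Borodin, Olshanski and Strahov \cite{BOS}. We quote it in the limiting form due to Chhaibi, Najnudel and Nikeghbali \cite[\S1]{CNN}. Let $(y_\ell)_{\ell\in\mathbb Z}$ be the sine process, that is, the point process with correlation functions $W_n$, listed in increasing order. Put $\xi_\infty(z):=e^{i\pi z}\prod_\ell(1-z/y_\ell)$, with $\ell$ paired with $-\ell$.

\begin{theorem}[Chhaibi--Najnudel--Nikeghbali]
\label{cnn}
For non-real $z_1,\dots,z_m$ and $z_1',\dots,z_m'$ with $z_i\neq z_j'$ for all $i,j$,
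$$
\det\Big(\frac1{z_i-z_j'}\Big)\,\EE\prod_{j=1}^m\frac{\xi_\infty(z_j')}{\xi_\infty(z_j)}=\det\Big(\frac{\mathbf 1_{\Im z_i>0}+e^{2\pi i(z_j'-z_i)}\mathbf 1_{\Im z_i<0}}{z_i-z_j'}\Big).
$$
\end{theorem}

Call $(\alpha;\beta)$ \emph{balanced} if its entries are distinct non-zero real numbers with $\sum\alpha_j=\sum\beta_j$. In that case the function
\begin{equation}
\label{wdef}
w(u):=\prod_{j}\frac{\alpha_j-2\pi iu}{\beta_j-2\pi iu}-1
\end{equation}
is continuous on $\RR$, and $w\ll_{\alpha,\beta}Q$ because its term of order $1/u$ cancels.

\begin{cor}
\label{series}
If $(\alpha;\beta)$ is balanced, then
$$
1+\sum_{n\geq1}\frac1{n!}\int_{\RR^n}w(u_1)\cdots w(u_n)W_n(u)\,du=\Delta(\alpha;\beta).
$$
\end{cor}

\begin{proof}
Take $z_j'=i\alpha_j/2\pi$ and $z_j=i\beta_j/2\pi$ in Theorem \ref{cnn}. The exponential factors of $\xi_\infty$ cancel, leaving $\EE\prod_\ell(1+w(-y_\ell))=\Delta(\alpha;\beta)$. Expand the product and use $W_n(-u)=W_n(u)$. Termwise integration is permitted since $w$ is integrable and $0\leq W_n\leq1$.
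\end{proof}

\section{Averages of ratios: a proof of Theorem \ref{gue}}
\label{average}

\subsection{}
Assume the GUE Conjecture. In this section implied constants may depend on $\alpha$ and $\beta$. Write
$$
R:=\prod_{j=1}^m\frac{\Xi(\alpha_j)}{\Xi(\beta_j)},\qquad a:=\sum_{j=1}^m(\alpha_j-\beta_j).
$$
By Proposition \ref{xiratio} and H\"older's inequality, $\EE|R|^2\ll1$, locally uniformly in the shifts. In view of \eqref{convert}, we must show that
\begin{equation}
\label{goal}
\lim_{T\to\infty}\EE R=e^{a/2}\Delta(\alpha;\beta).
\end{equation}

\begin{prop}
\label{balanced}
The limit \eqref{goal} holds for every $m$ when $(\alpha;\beta)$ is balanced.
\end{prop}

\begin{proof}
Let $u_\gamma:=L(\gamma-t)/2\pi$, and let $w$ be as in \eqref{wdef}. The Hadamard product gives
$$
R=\prod_\gamma(1+w(u_\gamma))=1+\sum_{n\geq1}R_n,\qquad R_n:=\frac1{n!}\sum_{\substack{\gamma_1,\dots,\gamma_n\\ \mathrm{distinct}}}w(u_{\gamma_1})\cdots w(u_{\gamma_n}).
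$$
Put $Y:=\sum_\gamma|w(u_\gamma)|$, so that $Y\ll\Re F(2\pi)\ll\kappa$. Then $|R_n|\leq Y^n/n!\leq2^{-n}e^{2Y}$, and \eqref{expmom} gives $\EE|R_n|\ll2^{-n}$ uniformly in $T$. We may therefore let $T\to\infty$ term by term. The GUE Conjecture, applied to real and imaginary parts, produces the series in Corollary \ref{series}.
\end{proof}

\subsection{}
The general case is reduced to this one by inserting one more ratio, far from the critical line, where it is almost constant.

\begin{proof}[Proof of Theorem \ref{gue}]
Suppose first that the shifts are distinct non-zero real numbers with $a>0$. For large $b$, adjoining $\alpha_0:=b-a$ and $\beta_0:=b$ gives a balanced family. Let $\Delta_b$ be the value of $\Delta$ for that family, and let
$$
H_b:=\frac{\Xi(b-a)}{\Xi(b)}=\exp\Big(-\int_{b-a}^bF(x)\,dx\Big).
$$
By Proposition \ref{balanced}, $\EE(RH_b)\to\Delta_b$ as $T\to\infty$.

Lemmas \ref{approx} and \ref{moment} with $k=1$ give $\EE|F(x)-\frac12|^2\ll1/x$ for $B_1\leq x\leq L$. Also $\Re F(x)\geq0$, and $e^{-z}$ is $1$-Lipschitz on $\Re z\geq0$. So for large $b$ and $L\geq b$,
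$$
\EE|H_b-e^{-a/2}|^2\leq\EE\Big(\int_{b-a}^b|F(x)-\tfrac12|\,dx\Big)^2\ll\frac1b.
$$
By the Cauchy--Schwarz inequality,
$$
\limsup_{T\to\infty}\big|e^{-a/2}\,\EE R-\Delta_b\big|\ll b^{-1/2}.
$$
In both matrices defining $\Delta_b$, the $(0,0)$ entry is $-1/a$, and the other entries of row $0$ and column $0$ tend to zero as $b\to\infty$. Hence $\Delta_b\to\Delta(\alpha;\beta)$, which proves \eqref{goal} in this case.

For general shifts, fix the signs of the numbers $\Re\beta_j$. This defines a connected open set $\Omega\subset\CC^{2m}$, on which $\Delta$ is meromorphic and $\EE R$ is holomorphic and locally bounded, uniformly in $T$. By Montel's theorem, every sequence $T\to\infty$ has a subsequence along which $\EE R$ tends to a holomorphic function on $\Omega$. We have shown that this function equals $e^{a/2}\Delta$ on a non-empty open subset of $\RR^{2m}$, so it does so throughout $\Omega$. Thus $\Delta$ extends holomorphically to $\Omega$, and \eqref{goal} holds everywhere.
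\end{proof}

\end{document}
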